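\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the asymptotic formula for the approximation numbers of Hardy--type operators on trees.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a tree with root $a$, and let $Tf(x)=v(x)\int_a^x uf$ act in $L^p(\G)$, $1<p<\infty$. Evans, Harris and Lang proved that, under a summability condition on $u$ and $v$,
\[
\lim_{n\to\infty} n a_n(T)=\alpha_p\int_\G |uv|.
\]
We give a short, self-contained proof under a weaker condition. The condition yields, by Young's inequality, one finite measure which dominates the norm of the operator on every subtree. This reduces the problem to constant weights on an interval.
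\end{abstract}

\section{Introduction.}

The approximation numbers $a_n(T)$ of the Hardy operator
\begin{equation}\label{T}
Tf(x)=v(x)\int_a^x u(t)f(t)\,dt
\end{equation}
in $L^p$ of a half-line were studied by Edmunds, Evans and Harris \cite{EEH1,EEH2} and, for $p=2$, by Newman and Solomyak \cite{NewS}. Naimark and Solomyak \cite{NS} treated trees, again for $p=2$. Evans, Harris and Lang \cite{EHL} then obtained the formula
\begin{equation}\label{weyl}
\lim_{n\to\infty} n a_n(T)=\alpha_p\int_\G|uv|
\end{equation}
on a tree $\G$ for every $p\in(1,\infty)$, with a constant $\alpha_p$ depending only on $p$. Their main result, \cite[Theorem 6.4]{EHL}, assumes the convergence of a series attached to a dyadic decomposition of $\G$. It also gives the asymptotics of two functions $M$ and $N$ which count subtrees.

The proof in \cite{EHL} uses the boundedness criterion of \cite{EHP}, a theorem on the best choice of root in a subtree, a combinatorial study of chains of subtrees, and the asymptotic argument of \cite{EEH2} for intervals. Solomyak \cite{S1,S2} later found a more direct way of partitioning a tree. It gives a quick derivation of (\ref{weyl}) from the interval case when $p=2$, $u=1$ and $\G$ has finite length \cite{S1}, and sharp bounds for all $p$ on compact graphs \cite{S2}. We know of no other proof of the full theorem of \cite{EHL}.

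Here all three conclusions of that theorem are proved at once, with no tools beyond the inequalities of H\"older, Minkowski and Young and the density of step functions. The new step is Lemma \ref{major}: the norm of the operator on any subtree $K$ is at most $\nu(K)$, for a single finite measure $\nu$. This takes the place of the boundedness criterion and of the dyadic estimates in \cite[Lemmas 6.2, 6.3]{EHL}. The error made in replacing $u$ and $v$ by step functions is also dominated by a measure, so all counting amounts to dividing a mass by $\eps$. The best root is then needed only for an interval with constant weights, where symmetry shows it to be the midpoint.

The other ideas are borrowed, though we include their proofs. The function $A$, the rank arguments in Lemma \ref{count} and the comparison with step functions come from \cite{EEH1,EEH2,EHL}. Lemma \ref{cut} is Solomyak's cutting procedure \cite[Section 2]{S1}, in a form which applies directly to non-compact trees.

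Our hypothesis (\ref{H}) covers those of Theorem 6.4 and Corollary 5.4 of \cite{EHL}, as well as the condition of Naimark and Solomyak. The first of these involves a count of boundary points in which free ends must be included: Remark \ref{rem}(i) shows that the statement is false otherwise. We do not discuss the $l^q$ estimates of \cite{EHL} or the cases $p=1,\infty$.

\section{Preliminaries.}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. The tree $\G$ is a connected graph without cycles, whose edges are non-degenerate closed segments and whose vertices have finite degree. It carries the path metric and length measure, and $\|\cdot\|_{p,E}$ is the norm of $L^p(E)$; we omit $E$ when $E=\G$. The root $a$ is regarded as a vertex. We write $[x,y]$ for the path from $x$ to $y$, and $x\preceq y$ if $x\in[a,y]$. The edges of the first $s$ generations form a compact set $G_s$, and $G_s$ increases to $\G$.

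A \emph{subtree} is a non-empty closed connected subset of $\G$. It contains the path between any two of its points. Its \emph{root} is its point nearest to $a$, and this precedes all its other points. An \emph{interval} is a subtree of positive length lying in one edge. Sets are \emph{non-overlapping} if their pairwise intersections are null. A \emph{partition} of $K$ is a finite family of non-overlapping subtrees with union $K$.

As in \cite{EHL}, we always assume that
\begin{equation}\label{uv}
u\in L^{p'}(G_s)\ \text{ for every } s,\qquad v\in L^p(\G).
\end{equation}
Put $Hf(x)=\int_{[a,x]}uf$, so that (\ref{T}) reads $Tf=vHf$. If $x$ and $b$ lie in a subtree $K$, then $Hf(x)-Hf(b)$ depends only on the restriction of $f$ to $[b,x]\subseteq K$, and
\begin{equation}\label{holder}
|Hf(x)-Hf(b)|\le\|u\|_{p',[b,x]}\,\|f\|_{p,K}.
\end{equation}

\begin{defn}
For a subtree $K$ and $b\in K$, let
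\[
A(K)=\sup_f\,\inf_{c\in\mathbb C}\|v(Hf-c)\|_{p,K},\qquad
L(K,b)=\sup_f\|v(Hf-Hf(b))\|_{p,K},
\]
the suprema being over $\|f\|_{p,K}\le1$. We call $K$ \emph{$\eps$-small} if $L(K,b)\le\eps$ for some $b\in K$. The constant $\alpha_p$ is the value of $A([0,1])$ when $u=v=1$.
\end{defn}

In both suprema $f$ may be taken to vanish off $K$. Hence $A(K)$ increases with $K$. Clearly $A(K)\le L(K,b)$, and $\alpha_p\le1$ by (\ref{holder}).

\begin{defn}
For $\eps>0$, let $M(\eps)$ be the largest number of non-overlapping subtrees with $A>\eps$, and $N(\eps)$ the least size of a partition of $\G$ into subtrees with $A\le\eps$. If $T$ is bounded, let
\[
Q(\eps)=\#\{n:a_n(T)>\eps\},
\]
where $a_n(T)$ is the infimum of $\|T-P\|$ over bounded operators $P$ on $L^p(\G)$ of rank less than $n$.
\end{defn}

The quantities $A$, $\alpha_p$, $M$ and $N$ are those of \cite{EHL}. The next lemma turns products of norms into measures.

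\begin{lemma}\label{young}
Given $\phi\in L^{p'}(\G)$ and $\psi\in L^p(\G)$, there is $h\ge0$ such that $\int_\G h=\|\phi\|_{p'}\|\psi\|_p$ and $\|\phi\|_{p',E}\|\psi\|_{p,E}\le\int_Eh$ for all measurable $E$.
\end{lemma}

\begin{proof}
If either norm is zero, take $h=0$. Otherwise we may assume by homogeneity that both norms are $1$. Take $h=|\phi|^{p'}/p'+|\psi|^p/p$ and apply Young's inequality to the numbers $\|\phi\|_{p',E}$ and $\|\psi\|_{p,E}$.
\end{proof}

\section{Bounds for the counting functions.}

We first show that the same two constructions control all three counting functions.

\begin{lemma}\label{count}
Suppose that $\G$ has a partition into $n$ subtrees which are $\eps$-small, and contains $m$ non-overlapping intervals with $A>\eps$. Then $T$ is bounded, and each of $M(\eps)$, $N(\eps)$, $Q(\eps)$ lies between $m$ and $n$.
\end{lemma}

\begin{proof}
Since $m\le M(\eps)$ and $N(\eps)\le n$ by definition, three inequalities remain.

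(i) $Q(\eps)\le n$. Let $K_1,\dots,K_n$ be the partition, with $L(K_j,b_j)\le\eps$. The operator $Pf=v\sum_jHf(b_j)\chi_{K_j}$ has rank at most $n$, is bounded by (\ref{uv}), and satisfies
\[
\|Tf-Pf\|_p^p\le\sum_j\eps^p\|f\|_{p,K_j}^p=\eps^p\|f\|_p^p .
\]
Thus $T$ is bounded and $a_{n+1}(T)\le\eps$.

(ii) $M(\eps)\le Q(\eps)$. Let $K_1,\dots,K_l$ be non-overlapping subtrees with $A(K_j)>\eps$. There are $\eps'>\eps$ and unit vectors $f_j$, vanishing off $K_j$, such that $\|v(Hf_j-c)\|_{p,K_j}\ge\eps'$ for all $c$. Any $P$ of rank less than $l$ annihilates some $f=\sum_j\lambda_jf_j\neq0$. As $Hf-\lambda_jHf_j$ is constant on $K_j$,
\[
\|(T-P)f\|_p^p\ge\sum_j\|vHf\|_{p,K_j}^p\ge\sum_j(\eps'|\lambda_j|)^p=(\eps'\|f\|_p)^p .
\]
Hence $a_l(T)\ge\eps'>\eps$.

(iii) $m\le N(\eps)$. Take a partition of $\G$ into subtrees with $A\le\eps$, and let $I=[x,y]$, $x\prec y$, be one of the $m$ intervals. Some member $K$ of the partition contains a segment $[z,y]$ with $x\prec z\prec y$. It does not contain $I$, since $A(K)<A(I)$, so its root is interior to $I$. Different intervals give different roots, and so different members.
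\end{proof}

The following lemma contains all the combinatorics that we need.

\begin{lemma}\label{cut}
Let $\nu(E)=\int_Eh$, where $0\le h\in L^1(\G)$, and suppose that
\begin{equation}\label{dom}
L(K,r)\le\nu(K)\quad\text{for every subtree $K$ with root $r$.}
\end{equation}
Then every subtree $K$ has a partition into at most $1+\nu(K)/\eps$ subtrees which are $\eps$-small.
\end{lemma}

\begin{proof}
We use induction on $\lfloor\nu(K)/\eps\rfloor$. If $\nu(K)<\eps$, then $K$ itself is $\eps$-small. Otherwise put
\[
K_x=\{y\in K:y\succeq x\},\qquad X=\{x\in K:\nu(K_x)\ge\eps\}.
\]
The set $X$ contains the root of $K$, and lies in $G_s$ once $\nu(\G\setminus G_s)<\eps$. Along an edge, directed away from $a$, the function $\nu(K_x)$ is non-increasing, and is continuous except possibly at the initial vertex. So $X$ is compact and has a point $b$ farthest from $a$.

The subtree $K_b$ is a union of branches $Y$ with root $b$, one for each edge along which it leaves $b$. Each $Y\setminus\{b\}$ is an increasing union of sets $K_x$ with $x\succ b$, so $L(Y,b)\le\nu(Y)\le\eps$. Summing over the branches gives
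\[
\|v(Hf-Hf(b))\|_{p,K_b}^p\le\sum_Y\eps^p\|f\|_{p,Y}^p=\eps^p\|f\|_{p,K_b}^p,
\]
so $K_b$ is $\eps$-small. The induction hypothesis applies to the remaining subtree $(K\setminus K_b)\cup\{b\}$, whose $\nu$-measure is at most $\nu(K)-\eps$.
\end{proof}

\section{Local estimates.}

In this section we deal with the compact part $G_s$, where the constant $\alpha_p$ arises.

\begin{lemma}\label{interval}
Let $I$ be an interval with midpoint $b$, let $\xi,\eta$ be constants, and put
\[
\Delta=2\|u\|_{p',I}\|v-\eta\|_{p,I}+\|u-\xi\|_{p',I}\|\eta\|_{p,I}.
\]
Then
\[
\alpha_p|\xi\eta||I|-\Delta\le A(I)\le L(I,b)\le\alpha_p|\xi\eta||I|+\Delta .
\]
\end{lemma}

\begin{proof}
Identify $I$ with $[-l,l]$, so that $b=0$. For $\|f\|_{p,I}\le1$ write $F(x)=\int_0^xuf$ and $F_0(x)=\int_0^x\xi f$. Let $A_0$ and $L_0$ be the values of $A(I)$ and $L(I,0)$ for the weights $\xi,\eta$.

By scaling, $A_0=\alpha_p|\xi\eta||I|$. The map $f\mapsto\eta F_0$ is the direct sum of two operators, on $[-l,0]$ and $[0,l]$, which agree up to reflection and sign. Its norm $L_0$ can therefore be computed on even $f$. For such $f$ the function $F_0$ is odd, so for every $c$
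\[
2\|\eta F_0\|_{p,I}\le\|\eta(F_0-c)\|_{p,I}+\|\eta(F_0+c)\|_{p,I}=2\|\eta(F_0-c)\|_{p,I}.
\]
Hence $L_0=A_0$.

For general $f$ we have $|F|\le\|u\|_{p',I}$ and $|F-F_0|\le\|u-\xi\|_{p',I}$. So, for $c$ in the disc $|c|\le\|u\|_{p',I}$,
\[
\|v(F-c)-\eta(F_0-c)\|_{p,I}\le\|(v-\eta)(F-c)\|_{p,I}+\|\eta(F-F_0)\|_{p,I}\le\Delta .
\]
Taking $c=0$ gives $L(I,0)\le L_0+\Delta$. The disc contains the range of $F$, so moving any $c$ to the nearest point of the disc does not increase $|F-c|$. The infimum of $\|v(F-c)\|_{p,I}$ may thus be taken over the disc, and $A(I)\ge A_0-\Delta$ follows.
\end{proof}

\begin{lemma}\label{local}
Let $\Lambda_s=\alpha_p\int_{G_s}|uv|$ and $\delta>0$. There is $C=C(s,\delta)$ such that, for all $\eps>0$,
\begin{enumerate}
\item[(i)] $G_s$ has a partition into at most $(\Lambda_s+2\delta)/\eps+C$ intervals which are $\eps$-small;
\item[(ii)] $G_s$ contains at least $(\Lambda_s-2\delta)/\eps-C$ non-overlapping intervals with $A>\eps$.
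\end{enumerate}
\end{lemma}

\begin{proof}
Choose step functions on $G=G_s$, first $\eta$ and then $\xi$, such that
\[
2\|u\|_{p',G}\|v-\eta\|_{p,G}+\|u-\xi\|_{p',G}\|\eta\|_{p,G}\le\delta .
\]
By H\"older's inequality, $\int_G|uv-\xi\eta|\le\delta$. Partition $G$ into intervals $J_1,\dots,J_C$, on each of which $\xi$ and $\eta$ are constant almost everywhere. Lemma \ref{young}, applied to each of the two products above, gives $\rho\ge0$ with $\int_G\rho\le\delta$ such that, in Lemma \ref{interval}, $\Delta\le\int_I\rho$ for every interval $I\subseteq J_j$. With $g_\pm=\alpha_p|\xi\eta|\pm\rho$ we then have, for these $I$,
\[
\int_Ig_-\le A(I)\le L(I,b)\le\int_Ig_+ ,
\qquad\text{while}\qquad
\Big|\int_Gg_\pm-\Lambda_s\Big|\le2\delta .
\]

By the intermediate value theorem, an interval on which a real function has positive integral can be cut into any given number of intervals carrying equal integrals. Put $t_j^\pm=\eps^{-1}\int_{J_j}g_\pm$. For (i), cut $J_j$ in this way into $\lfloor t_j^+\rfloor+1$ intervals, each with $\int_Ig_+\le\eps$. For (ii), discard $J_j$ if $t_j^-\le1$, and otherwise cut it into $\lceil t_j^-\rceil-1$ intervals, each with $\int_Ig_->\eps$. The first count is at most $t_j^++1$ and the second at least $t_j^--1$. Now sum over $j$.
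\end{proof}

\section{The main results.}

Let $U(x)=\int_{[a,x]}|u|^{p'}$. For $E\subseteq\G$ let $\widehat E=\bigcup_{x\in E}[a,x]$; this set is connected, and hence measurable. Our hypothesis is that $\{x:U(x)>0\}$ is covered by countably many measurable sets $E_j$ with
\begin{equation}\label{H}
\sum_j\|u\|_{p',\widehat E_j}\,\|v\|_{p,E_j}<\infty .
\end{equation}
Here and below, $\infty\cdot0=0$.

\begin{lemma}\label{major}
Under hypothesis \eqref{H}, there is a non-negative $h\in L^1(\G)$ for which $\nu(E)=\int_Eh$ satisfies \eqref{dom}.
\end{lemma}

\begin{proof}
Discard the $E_j$ on which $v=0$ almost everywhere. For the others, let $h_j$ be given by Lemma \ref{young} with $\phi=u\chi_{\widehat E_j}$ and $\psi=v\chi_{E_j}$. By (\ref{H}), $h=\sum_jh_j$ is integrable.

Let $K$ have root $r$ and let $\|f\|_{p,K}\le1$. If $x\in K\cap E_j$, then $[r,x]\subseteq K\cap\widehat E_j$. If $x\in K$ and $U(x)=0$, then $Hf(x)=Hf(r)=0$. So (\ref{holder}) gives
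\[
|v(Hf-Hf(r))|\le\sum_j\|u\|_{p',K\cap\widehat E_j}\,|v|\chi_{E_j}
\quad\text{almost everywhere on }K,
\]
and by Minkowski's inequality
\[
L(K,r)\le\sum_j\|u\|_{p',K\cap\widehat E_j}\|v\|_{p,K\cap E_j}\le\sum_j\int_Kh_j=\nu(K).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $1<p<\infty$, and let $u,v$ satisfy \eqref{uv} and \eqref{H}. Then $uv\in L^1(\G)$, $T$ is compact in $L^p(\G)$, and
\begin{equation}\label{all}
\lim_{\eps\to0}\eps M(\eps)=\lim_{\eps\to0}\eps N(\eps)=\lim_{n\to\infty}na_n(T)=\alpha_p\int_\G|uv| .
\end{equation}
\end{theorem}

\begin{proof}
Take $\nu$ from Lemma \ref{major}, and fix $s$ and $\delta>0$. The tree $\G$ is partitioned by $G_s$ and the finitely many subtrees $\{x:x\succeq y\}$, where $y$ is a vertex of generation $s$. Apply Lemma \ref{local} to $G_s$ and Lemma \ref{cut} to each of the others. By Lemma \ref{count}, $T$ is bounded and each $R\in\{M,N,Q\}$ satisfies
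\[
\Lambda_s-2\delta-C'\eps\le\eps R(\eps)\le\Lambda_s+2\delta+\nu(\G\setminus G_s)+C'\eps,
\]
with $C'$ independent of $\eps$. Letting $\eps\to0$ and then $\delta\to0$, we obtain
\[
\Lambda_s\le\liminf_{\eps\to0}\eps R(\eps)\le\limsup_{\eps\to0}\eps R(\eps)\le\Lambda_s+\nu(\G\setminus G_s)<\infty .
\]
Since $\nu(\G\setminus G_s)\to0$ as $s\to\infty$, it follows that $\Lambda=\alpha_p\int_\G|uv|$ is finite and $\eps R(\eps)\to\Lambda$.

Finally, for $t>0$ we have $na_n(T)>t$ if and only if $Q(t/n)\ge n$, and $Q(t/n)/n\to\Lambda/t$. For large $n$, therefore, $na_n(T)>t$ if $t<\Lambda$, and $na_n(T)\le t$ if $t>\Lambda$. Thus $na_n(T)\to\Lambda$. In particular $a_n(T)\to0$, so $T$ is compact.
\end{proof}

To recover the statements of \cite{EHL} we recall their notation. For $k\in\mathbb Z$, let $Z_{k,i}$ be the components of the closure of
\[
\{x:2^{kp'/p}\le U(x)<2^{(k+1)p'/p}\},
\]
and put $\sigma_{k,i}=2^{k/p}\|v\|_{p,Z_{k,i}}$. As $U$ is monotone on each edge, there are countably many $Z_{k,i}$. Consider a path which starts at the root of $Z_{k,i}$ and is continued as far as possible within $Z_{k,i}$. It stops at a point of the topological boundary of $Z_{k,i}$, or stops at a terminal vertex of $\G$, or runs through infinitely many edges. In the last two cases we call it a \emph{free end}. Let $B_{k,i}$ be the number of boundary points of $Z_{k,i}$ other than its root, each free end being counted as one.

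\begin{cor}[{\cite[Theorem 6.4 and Corollary 5.4]{EHL}}]\label{ehl}
Let $1<p<\infty$ and let $u,v$ satisfy \eqref{uv}. Then \eqref{all} holds if
\begin{equation}\label{B}
\sum_{k,i}B_{k,i}^{1/p'}\sigma_{k,i}<\infty,
\end{equation}
and also if $u\in L^{p'}(\G)$.
\end{cor}

\begin{proof}
The sets $Z_{k,i}$ cover $\{U>0\}$, and those which are single points contribute nothing to (\ref{H}). For any other, $\widehat Z_{k,i}$ is a union of at most $B_{k,i}$ paths from $a$, along each of which $\int|u|^{p'}\le2^{(k+1)p'/p}$. Hence
\[
\|u\|_{p',\widehat Z_{k,i}}\|v\|_{p,Z_{k,i}}\le2^{1/p}B_{k,i}^{1/p'}\sigma_{k,i},
\]
and (\ref{B}) implies (\ref{H}). If $u\in L^{p'}(\G)$, then (\ref{H}) holds with the single set $E_1=\G$.
\end{proof}

\begin{remark}\label{rem}
\textbf{(i)} The definition in \cite{EHL} is $B_{k,i}=\#\partial Z_{k,i}-1$, with no mention of free ends. Whether they are counted has no effect on (\ref{B}) if there are only finitely many in all. This is the case when $\G$ is a half-line, or when $U\to\infty$ along every maximal path from $a$. In general they have to be counted, as the following example shows.

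To the half-line $[0,\infty)$, rooted at $0$, attach an edge $e_j$ of length $2$ at each integer $j\ge1$. Fix $\gamma>0$ with $1+\gamma^{p'}<2^{p'/p}$. Let $u=1$ on $[0,1]$, $u=\gamma$ on the first half of each $e_j$, and $v=1/j$ on the second half of $e_j$; let both weights vanish elsewhere. Then (\ref{uv}) holds and $uv=0$. The only non-zero $\sigma_{k,i}$ belongs to $Z_{0,1}=\{x:x\succeq1\}$, whose topological boundary is $\{1\}$. So (\ref{B}) would hold if free ends were ignored. However, $\|Tf\|_p\ge(\gamma/n)\|f\|_p$ on the $n$-dimensional space spanned by the characteristic functions of the first halves of $e_1,\dots,e_n$. Thus $na_n(T)\ge\gamma$, and (\ref{weyl}) fails. Prolonging each $e_j$ to a half-line, with zero weights on the new part, shows that infinite free ends must be counted as well.

\textbf{(ii)} For $p=2$ and $u=1$, the condition of Naimark and Solomyak \cite{NS}, as recalled in \cite[Remark 6.12]{EHL}, asks for a division of $\G$ into segments $[y_j,z_j]$, $y_j\prec z_j$, with
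\[
\sum_j\Big(\operatorname{dist}(a,z_j)\int_{[y_j,z_j]}|v|^2\Big)^{1/2}<\infty .
\]
This is (\ref{H}) with $E_j=[y_j,z_j]$. Theorem \ref{main} therefore extends their criterion to every $p\in(1,\infty)$.
\end{remark}

\end{document}
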